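\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\tX}{\widetilde{\cX}}
\newcommand{\tY}{\widetilde{\cY}}
\newcommand{\tZ}{\widetilde{\cZ}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\sqe}{\sqrt{e}}
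\newcommand{\spz}{\mathrm{sp}}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spec}{Spec}

\title[The DT4 virtual pullback formula]{The DT4 virtual pullback formula\\ via two Cartier divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Park's virtual pullback formula compares the Oh-Thomas virtual cycles of two schemes with compatible 3-term symmetric obstruction theories. We give a short proof of this formula and of its relative version.

Jouanolou's trick and some linear algebra of projective modules reduce the problem to closed immersions. After a blowup, the formula becomes the commutativity of the intersection of two Cartier divisors. The proof uses neither the double deformation space nor the functoriality of Manolache's virtual pullbacks.
\end{abstract}

\maketitle
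\tableofcontents

\section*{Introduction}

\subsection*{Background}

Moduli spaces of sheaves on Calabi-Yau 4-folds have self-dual obstruction theories with three terms. Oh and Thomas \cite{OT} attached an algebraic virtual cycle to such data by localizing the square root Euler class of \cite{EG} to the vertex of an isotropic cone. The basic tool for comparing two of these cycles is Park's virtual pullback formula \cite{Park}, the counterpart of Manolache's formula \cite{Man} for Behrend-Fantechi cycles \cite{BeFa}. It underlies both the Lefschetz principle of \cite{Park} and the wall-crossing formula of \cite{BKLT}.

Park's proof is modelled on the double deformation argument of \cite{KKP}. Given $\cX\to\cY$, he deforms to the intrinsic normal cone of $\cY$, builds a symmetric obstruction theory for the map from $\cX\times\A^1$ to the deformation space, and proves that it is isotropic. The special fiber is then reduced to the case of a closed immersion. That case is settled by a blowup, Manolache's formula, and a further deformation of obstruction theories.

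\subsection*{Main Result: A short proof of the virtual pullback formula}

We reprove the following theorem without any of these deformations. The terminology is recalled in \S\ref{S.Prelim}.

\begin{theorem}[Virtual pullback formula, {\cite[Theorem 0.1]{Park}}]\label{Thm.Main}
Let $\cX$ and $\cY$ be quasi-projective schemes with oriented, isotropic, symmetric obstruction theories $\phi_\cX:\EE_\cX\to\LL_\cX$ and $\phi_\cY:\EE_\cY\to\LL_\cY$. Let $f:\cX\to\cY$ be a morphism with a perfect obstruction theory $\phi_f:\EE_f\to\LL_f$. Suppose given a perfect complex $\DD$ and morphisms of distinguished triangles
\[\xymatrix{
\DD^\vee[2] \ar[r]^-{\alpha^\vee} \ar[d]_{\beta^\vee} & \EE_\cX \ar[r] \ar[d]^{\alpha} & \EE_f \ar@{=}[d] \ar[r] &\\
f^*\EE_\cY \ar[r]^-{\beta} \ar[d]_{f^*\phi_\cY} & \DD \ar[r] \ar[d]^{\phi'} & \EE_f \ar[d]^{\phi_f} \ar[r] &\\
f^*\LL_\cY \ar[r] & \LL_\cX \ar[r] & \LL_f \ar[r] &
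}\]
with $\phi'\circ\alpha=\phi_\cX$, such that the resulting isomorphism $\det\EE_\cX\cong f^*\det\EE_\cY$ preserves orientations. Then the Oh-Thomas virtual cycles satisfy
\[f^![\cY]\virt=[\cX]\virt\in A_*(\cX).\]
\end{theorem}

In fact we prove the relative version \cite[Theorem 2.2]{Park} for a composition $\cX\to\cY\to\cZ$; see Theorem \ref{Thm.Functoriality}. The argument has three steps.
\begin{enumerate}
\item Suppose that both maps are closed immersions. After blowing up $\cZ$, the essential case is that of Cartier divisors $\cX$ and $\cY=\cX+\Delta$. The formula then amounts to $\cX\cdot[\Delta]=\Delta\cdot[\cX]$.
\item Over an affine scheme, an obstruction theory has a resolution ending in the cotangent bundle of any given smooth ambient space. Its degree $-1$ term is then an obstruction theory for the embedding into that space. Moreover, the compatibility diagram can be represented by an ordinary reduction $K^\perp/K$ of orthogonal bundles.
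\item By Jouanolou's trick, we may work over an affine ambient space without losing any information in Chow groups.
\end{enumerate}

No lemma of \cite{Park} is used. Besides the definitions, the inputs are Jouanolou's trick, standard intersection theory \cite{Ful,Kresch}, and the three basic properties of square root Euler classes listed in \S\ref{ss.Gysin}. We do not discuss the extensions to stacks and to K-theory in the appendices of \cite{Park}.

\subsection*{Related works}

The closest earlier argument is Park's treatment of closed immersions \cite[Lemma 2.4]{Park}, which uses the blowup method of Kiem and Park \cite{KP}. We take the idea of blowing up from there. What is new in \S\ref{S.Closed} is that blowing up both subschemes leaves only a computation with divisors, and what is new in \S\S\ref{S.Affine}--\ref{S.Functoriality} is that the general case follows directly from this one.

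Jouanolou's trick \cite{Jou} has been used to construct obstruction theories and virtual classes in Donaldson-Thomas theory by Kuhn, Liu and Thimm \cite{KLT}, and for 4-folds by Bojko, Kuhn, Liu and Thimm \cite{BKLT}, who take Park's formula as an input. Kuhn \cite{Kuhn} also lifts symmetric obstruction theories to affine charts. Symmetric resolutions and their stabilization by acyclic complexes come from \cite[\S4]{OT}, and Proposition \ref{Prop.Strict} is a converse to the construction in \cite[Proposition 1.5]{Park}. For interpretations of the compatibility diagram by Lagrangian correspondences, see \cite{Park2,Schurg}.

\subsection*{Outline}

The definitions are collected in \S\ref{S.Prelim}. The three steps above are carried out in \S\ref{S.Closed}, \S\ref{S.Affine} and \S\ref{S.Functoriality}, respectively.

\subsection*{Notations and conventions}
\begin{itemize}
\item Schemes are quasi-projective over $\C$, and Chow groups have coefficients in $\Q$. We write $\bL_f=\tau^{\geq-1}\LL_f$.
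\item Orthogonal bundles and symmetric complexes have even rank. In odd rank, both sides of Theorem \ref{Thm.Main} are zero by definition.
\item We write $\EE^\dagger=\EE^\vee[2]$. If $P$ is a complex of vector bundles in degrees $[-2,0]$, then $P^\dagger$ is the transposed complex, with $(P^\dagger)^i=(P^{-2-i})^\vee$. For a homotopy $h$, we write $[d,h]=dh+hd$.
\item Factors $\det K\otimes\det K^\vee$ are always cancelled from determinant lines with the sign convention of \cite[\S2]{KP}. Thus a maximal isotropic subbundle $\Lambda\supseteq K$ of $E$ is positive if and only if $\Lambda/K\subseteq K^\perp/K$ is.
\end{itemize}

\section{Square root virtual pullback}\label{S.Prelim}

This section fixes the definitions and lists the known facts that we need.

\subsection{Gysin maps}\label{ss.Gysin}

Let $E$ be a special orthogonal bundle on a scheme $S$, and let $C\subseteq E$ be an isotropic subcone. The square root Euler class $\sqe(E)$ of \cite{EG} is defined by pulling back to a flag bundle, capping with Chern classes, and pushing forward. Its localization \cite{OT} by the tautological section $\tau$ of $E|_C$ is a map
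\[\sqrt{0^!_E}:=\sqe(E|_C,\tau):A_*(C)\to A_*(S).\]
We use three properties.
\begin{enumerate}
\item[E1)] If $K\subseteq E$ is an isotropic subbundle, then $\sqe(E)=e(K)\,\sqe(K^\perp/K)$; see \cite[\S3.3]{KP}.
\item[E2)] The class $\sqe(E|_C,\tau)$ is bivariant, so it commutes with proper pushforwards and flat pullbacks; see \cite[Lemma 4.4]{KP}.
\item[E3)] If $C=M$ is a subbundle of rank at most $1$, then $\sqrt{0^!_E}[M]=\sqe(M^\perp/M)\cap[S]$. This is a case of the definition \cite[Definition 4.1]{KP}, which agrees with that of Oh and Thomas by \cite[\S5]{KP}.
\end{enumerate}

Let $i:S\hookrightarrow T$ be a closed immersion, and let $\spz:A_*(T)\to A_*(C_{S/T})$ be the specialization map. An embedding of cones $C_{S/T}\subseteq K$ into a vector bundle, or an isotropic embedding $C_{S/T}\subseteq E$, defines a map $A_*(T)\to A_*(S)$:
\[i^!_K:=0^!_K\circ\spz,\qquad \sqrt{i^!_E}:=\sqrt{0^!_E}\circ\spz.\]
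Both maps are also defined after any base change of $T$. They commute with proper pushforwards and flat pullbacks, because $\spz$ does \cite[Proposition 4.2, Theorem 6.2]{Ful}. The map $i^!_K$ also commutes with Chern classes, and hence with square root Euler classes. For a subvariety $T'\subseteq T$, \cite[Example 4.1.8]{Ful} gives
\begin{equation}\label{Eq.Segre}
i^!_K[T']=\{c(K)\cap s(S\cap T',T')\}_{\dim T'-\rank K}.
\end{equation}
In particular, $i^!_K$ does not depend on the embedding $C_{S/T}\subseteq K$.

\subsection{Symmetric obstruction theory}

A {\em symmetric complex} on $S$ is a perfect complex $\EE$ of tor-amplitude $[-2,0]$ with an isomorphism $\theta=\theta^\dagger:\EE^\dagger\to\EE$ and an orientation. A {\em symmetric resolution} is a resolution
\[P=[B\to E^\vee\to B^\vee]\]
of $\EE$ by vector bundles, together with a chain isomorphism $\theta_P=\theta_P^\dagger:P^\dagger\to P$ representing $\theta$. Such resolutions exist by \cite[Proposition 4.1]{OT}. The map $\theta_P$ makes $E$ an orthogonal bundle and pairs the two ends of $P$. Cancelling the ends gives $\det\EE\cong\det E$, which orients $E$.

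The abelian cone stack $\fC(\EE)=h^1/h^0((\tau^{\geq-1}\EE)^\vee)$ is closed in $[E/B]$. For a closed cone substack $\fC\subseteq\fC(\EE)$, let $C_P\subseteq E$ be its preimage and let $r:C_P\to\fC$ be the projection. We call $\fC$ {\em isotropic} if $C_P$ is, and in that case we put
\[\sqrt{0^!_P}:=\sqrt{0^!_E}\circ r^*:A_*(\fC)\to A_*(S).\]

An obstruction theory for $g:\cY\to\cZ$ is a map $\phi_g:\EE_g\to\bL_g$ that is bijective on $h^0$ and surjective on $h^{-1}$. It embeds the intrinsic normal cone $\fC_g$ in $\fC(\EE_g)$. Let $\spz_g:A_*(\cZ)\to A_*(\fC_g)$ send a subvariety $\cZ'$ to the class of the intrinsic normal cone of $g^{-1}(\cZ')\to\cZ'$.
\begin{itemize}
\item If $\EE_g$ is perfect of tor-amplitude $[-1,0]$, then $\phi_g$ is called {\em perfect}, and its virtual pullback \cite{Man} is $g^!=0^!_{\fC(\EE_g)}\circ\spz_g$.
\item If $\EE_g$ is a symmetric complex and $\fC_g$ is isotropic, then $\phi_g$ is called {\em symmetric} and {\em isotropic}.\footnote{The quadratic function on $\fC(\EE_g)$ in \cite[Definition 1.10]{Park} is constructed by descending the quadratic form of $E$, so the isotropic condition there is the same as ours.} Its {\em square root virtual pullback} \cite[Definition 1.13]{Park} is $\sqrt{g^!}=\sqrt{0^!_P}\circ\spz_g$. When $\cZ=\spec\C$, the Oh-Thomas virtual cycle is $[\cY]\virt=\sqrt{g^!}[\spec\C]$.
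\end{itemize}
Our proof works for any choice of the resolutions $P$, so we need not assume that $\sqrt{g^!}$ is independent of this choice.

\section{Closed immersions}\label{S.Closed}

In this section, we prove the formula for closed immersions. All the intersection theory in the proof is contained in the next proposition.

\begin{proposition}[Closed immersions]\label{Prop.Closed}
Let $\cX\xrightarrow{f}\cY\xrightarrow{g}\cZ$ be closed immersions, with isotropic embeddings $C_{\cX/\cZ}\subseteq E$ and $C_{\cY/\cZ}\subseteq G$ into special orthogonal bundles on $\cX$ and $\cY$. Let $K\subseteq E$ be an isotropic subbundle such that
\begin{enumerate}
\item $K^\perp/K=G|_\cX$ as special orthogonal bundles;
\item $C_{\cX/\cZ}\subseteq K^\perp$, and the projection $K^\perp\to G|_\cX$ restricts to the natural map $C_{\cX/\cZ}\to C_{\cY/\cZ}|_\cX$.
\end{enumerate}
Then $C_{\cX/\cY}\subseteq K$, and
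\[\sqrt{(g\circ f)^!_E}=f^!_K\circ\sqrt{g^!_G}.\]
\end{proposition}

\begin{proof}
The composition $C_{\cX/\cY}\subseteq C_{\cX/\cZ}\to C_{\cY/\cZ}|_\cX$ is zero, so $C_{\cX/\cY}\subseteq K$.

The hypotheses are stable under base change of $\cZ$, and both sides of the formula commute with proper pushforwards. On a subvariety of $\cZ$, we can blow up those of the ideals of $\cX$ and $\cY$ that do not vanish. So we may assume that $\cZ$ is a variety on which each ideal is zero or invertible, and it suffices to evaluate both sides on $[\cZ]$.

Now $M:=C_{\cX/\cZ}\subseteq E$ and $L:=C_{\cY/\cZ}\subseteq G$ are isotropic subbundles of rank at most $1$. The preimage $\Lambda\subseteq K^\perp$ of $L|_\cX$ is an isotropic subbundle of $E$. It contains $M$, and $\Lambda^\perp/\Lambda=(L^\perp/L)|_\cX$. By E3 and E1,
\begin{align*}
\sqrt{(g\circ f)^!_E}\,[\cZ]&=\sqe(M^\perp/M)\cap[\cX]=\sqe(L^\perp/L)\,e(\Lambda/M)\cap[\cX],\\
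f^!_K\sqrt{g^!_G}\,[\cZ]&=f^!_K\big(\sqe(L^\perp/L)\cap[\cY]\big)=\sqe(L^\perp/L)\cap f^!_K[\cY].
\end{align*}
It remains to show that
\begin{equation}\label{Eq.Divisors}
f^!_K[\cY]=e(\Lambda/M)\cap[\cX].
\end{equation}

If $\cY=\cZ$, then $\Lambda=K$ and $C_{\cX/\cY}=M$, so \eqref{Eq.Divisors} is the excess intersection formula \cite[Theorem 6.3]{Ful}.

Otherwise $\cX$ and $\cY$ are Cartier divisors, and $\cY=\cX+\Delta$ for an effective Cartier divisor $\Delta$. Let $n=\rank K$, and let $\epsilon$ be the term of degree $n-1$ in $c(K)/c(M)$. Since $c(\Lambda)=c(K)\big(c(M)+c_1(\cO(\Delta))\big)$, we have
\[e(\Lambda/M)\cap[\cX]=c_n(K)\cap[\cX]+\epsilon\cap(\Delta\cdot[\cX]).\]
The map $M\to L|_\cX$ is multiplication by the equation of $\Delta$. So over $\cX\cap\Delta$, the line bundle $M=\cO(\cX)|_\cX$ is a subbundle of $K$, and $e(K/M)=\epsilon$. The excess intersection formula now gives
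\[f^!_K[\cY]=f^!_K[\cX]+f^!_K[\Delta]=c_n(K)\cap[\cX]+\epsilon\cap(\cX\cdot[\Delta]).\]
Finally, $\cX\cdot[\Delta]=\Delta\cdot[\cX]$ in $A_*(\cX\cap\Delta)$ by \cite[Theorem 2.4]{Ful}, which holds even if the divisors have common components. This proves \eqref{Eq.Divisors}.
\end{proof}

\section{Symmetric complexes on affine schemes}\label{S.Affine}

In this section, we work over an affine scheme $S$. Vector bundles are then projective modules. Hence short exact sequences of vector bundles split, and morphisms in the derived category from a bounded complex of vector bundles are homotopy classes of chain maps.

\subsection{Framed resolutions}

We will repeatedly adjust a chain map in degree $0$ by a homotopy.

\begin{lemma}[Straightening]\label{Lem.Straight}
Let $u:F_1\to F_2$ be a chain map between complexes in degrees $\leq0$. Suppose that $F_1^0$ and $F_2^0$ are both extensions of a vector bundle $A''$ by a vector bundle $A'$. Suppose that $u$ is the identity on $A'$, and that the induced endomorphism $u''$ of $A''$ is the identity modulo the image of $F_2^{-1}$.
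\begin{enumerate}
\item There is a map $k:F_1^0\to F_2^{-1}$, vanishing on $A'$, such that $u+[d,k]$ induces the identity on $A'$ and on $A''$.
\item If $u:P^\dagger\to P$ is a quasi-isomorphism with $u=u^\dagger$, where $P$ is a complex of vector bundles in degrees $[-2,0]$, then $u+[d,k+k^\dagger]$ is a symmetric chain isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), lift $1-u''$ to a map $A''\to F_2^{-1}$ and compose it with $F_1^0\to A''$. In (2), the term $[d,k^\dagger]$ vanishes in degree $0$. So the new map is bijective in degree $0$, and by symmetry in degree $-2$. As it is a quasi-isomorphism, it is also bijective in degree $-1$.
\end{proof}

Let $\pi:\Omega\to h^0(\EE)$ be a surjection from a vector bundle. We say that a resolution $P$ of $\EE$ is {\em framed} by $\pi$ if $P^0=\Omega$ and the projection $P^0\to h^0(\EE)$ is $\pi$.

\begin{lemma}[Framed resolutions]\label{Lem.Framed}
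Fix $\pi:\Omega\to h^0(\EE)$ as above.
\begin{enumerate}
\item If $\EE$ is perfect of tor-amplitude $[-n,0]$ with $n\geq1$, then it has a framed resolution in degrees $[-n,0]$.
\item If $\EE$ is a symmetric complex, then it has a framed symmetric resolution.
\item Any two framed symmetric resolutions are related by a chain isometry representing the identity of $\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take any resolution $P$ in these degrees, lift $\pi$ to $\Omega\to P^0$, and replace the last two terms by $P^{-1}\times_{P^0}\Omega\to\Omega$. The fiber product is a vector bundle because $P^{-1}\oplus\Omega\to P^0$ is surjective.

(2) Apply this construction to $P$ and then to $P^\dagger$, using $\theta$ to identify $h^0(\EE^\dagger)$ with $h^0(\EE)$. The second step does not change $P^0$, so both $P$ and $P^\dagger$ are now framed. Represent $\theta$ by a chain map, average it with its transpose, and apply Lemma \ref{Lem.Straight}(2) with $A'=0$.

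(3) Let $u:P_1\to P_2$ represent the identity. Its adjoint $u^*=\theta_{P_1}u^\dagger\theta_{P_2}^{-1}$ then also represents the identity. Apply Lemma \ref{Lem.Straight}(1) with $A'=0$, first to $u$ and then to $u^*$. The second step does not change $u$ in degree $0$, so both maps become the identity there. Thus $\nu:=u^*u-1$ is a self-adjoint chain map that vanishes in degree $0$, hence also in degree $-2$. This forces $d\nu=\nu d=0$. Since $\nu=[d,h]$ for some $h$, we get $\nu^3=\nu[d,h]\nu=0$. As in the polar decomposition, the required isometry is
\[u(1+\nu)^{-1/2}=u\big(1-\tfrac12\nu+\tfrac38\nu^2\big).\qedhere\]
\end{proof}

We can now recover the independence of resolutions (cf. \cite[\S4]{OT}) in the form that we need.

\begin{corollary}[Independence]\label{Cor.Indep}
Let $\EE$ be a symmetric complex on $S$, and let $\fC\subseteq\fC(\EE)$ be a closed cone substack. Neither the isotropy of $C_P$ nor the map $\sqrt{0^!_P}$ depends on the symmetric resolution $P$.
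\end{corollary}

\begin{proof}
For a vector bundle $A$, we can stabilize $P$ by adding the acyclic complex $[A\to A\oplus A^\vee\to A^\vee]$. This replaces $C_P\subseteq E$ by $C_P\times_SA\subseteq E\oplus A\oplus A^\vee$, and does not affect isotropy. Apply Proposition \ref{Prop.Closed} to the zero sections $S\subseteq A\subseteq C_P\times_SA$, with $K=A$. All the specialization maps are identities, so we obtain
\[\sqrt{0^!_{E\oplus A\oplus A^\vee}}\circ\mathrm{pr}^*=0^!_A\circ\sqrt{0^!_{E|_A}}\circ\mathrm{pr}^*=\sqrt{0^!_E},\]
where $\mathrm{pr}:C_P\times_SA\to C_P$ is the projection. Hence stabilization does not change $\sqrt{0^!_P}$.

Two resolutions $P_1$ and $P_2$, framed by $\pi_1$ and $\pi_2$, can be stabilized so that both have degree $0$ term $P_1^0\oplus P_2^0$. Their framings become $(\pi_1,0)$ and $(0,\pi_2)$. As in Schanuel's lemma, each of these differs from $(\pi_1,\pi_2)$ by an automorphism of $P_1^0\oplus P_2^0$. So Lemma \ref{Lem.Framed}(3) gives an isometry between the stabilized resolutions. Since it represents the identity of $\EE$, it preserves orientations and identifies the two cones over $\fC$.
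\end{proof}

\subsection{Reduction diagram}

Let $\EE$ and $\GG$ be symmetric complexes, and let $\KK$ be perfect of tor-amplitude $[-1,0]$. By a {\em reduction diagram} we mean a morphism of distinguished triangles
\begin{equation}\label{Eq.Reduction}
\vcenter{\xymatrix{
\DD^\dagger \ar[r]^-{\alpha^\dagger} \ar[d]_{\theta_\GG\beta^\dagger} & \EE^\dagger \ar[r]^-{\delta} \ar[d]^{\alpha\theta_\EE} & \KK \ar@{=}[d] \ar[r] & \DD^\dagger[1]\ar[d]\\
\GG \ar[r]^-{\beta} & \DD \ar[r]^-{\gamma} & \KK \ar[r]^-{\partial} & \GG[1]
}}
\end{equation}
such that the isomorphism
\begin{equation}\label{Eq.Det}
\det\EE\cong\det\KK^\dagger\otimes\det\DD\cong\det\KK^\dagger\otimes\det\GG\otimes\det\KK\cong\det\GG,
\end{equation}
given by the dual of the first row and by the second row, preserves orientations. Two orientations differ by a locally constant sign, so this is a condition at closed points. There \eqref{Eq.Det} is determined by the long exact sequences \cite{KM}. The first two rows in Theorem \ref{Thm.Main} form a reduction diagram, with the maps $\theta$ suppressed.

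\begin{proposition}[Strict reduction]\label{Prop.Strict}
Consider a reduction diagram on $S$. Let $Q$ be a symmetric resolution of $\GG$ with $Q^{-1}=G^\vee$, and let $R=[K^\vee\to R^0]$ be a resolution of $\KK$. Then there are a resolution $D$ of $\DD$, a symmetric resolution $P$ of $\EE$ with $P^{-1}=E^\vee$, and short exact sequences
\[0\to Q\xrightarrow{\beta}D\xrightarrow{\gamma}R\to0,\qquad 0\to R^\dagger\to P\xrightarrow{\alpha}D\to0\]
representing $\alpha$, $\beta$, $\gamma$, with the following property. The inclusions $K\subseteq(D^{-1})^\vee\subseteq E$ dual to $\gamma$ and $\alpha$ exhibit $K$ as an isotropic subbundle with $K^\perp=(D^{-1})^\vee$, and the dual of $\beta$ induces an isomorphism $K^\perp/K\cong G$ of special orthogonal bundles.
\end{proposition}

\begin{proof}
Represent the connecting morphisms by chain maps and take mapping cones. This realizes the second row of \eqref{Eq.Reduction}, and then the first, as the triangles of short exact sequences
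\[0\to Q\xrightarrow{\beta}D\xrightarrow{\gamma}R\to0,\qquad 0\to D^\dagger\xrightarrow{\alpha^\dagger}P^\dagger\xrightarrow{\delta}R\to0\]
of complexes of vector bundles in degrees $[-2,0]$. The transpose $P$ of $P^\dagger$ resolves $\EE$.

We first construct $\theta_P$. Choose a chain map $u:P^\dagger\to P$ representing $\theta_\EE$, and a degreewise section $\sigma$ of $\alpha:P\to D$. The left square of \eqref{Eq.Reduction} says that $\alpha u\alpha^\dagger-\beta\theta_Q\beta^\dagger=[d,h]$ for some $h$. Subtract $[d,\sigma h\sigma^\dagger]$ from $u$, and average the result with its transpose. We then have equalities of chain maps
\begin{equation}\label{Eq.Strict}
u=u^\dagger,\qquad \alpha u\alpha^\dagger=\beta\theta_Q\beta^\dagger.
\end{equation}
Any representative $u$ satisfying \eqref{Eq.Strict} induces a morphism $(\theta_Q\beta^\dagger,\alpha u,\kappa)$ from the second short exact sequence to the first, for a unique $\kappa:R\to R$. In the derived category it has the same first two components as \eqref{Eq.Reduction}, whose third component is the identity. Therefore
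\begin{equation}\label{Eq.Kappa}
(\kappa-1)\circ\delta=0,\qquad \partial\circ(\kappa-1)=0
\end{equation}
in the derived category. Since $h^0(\delta)$ is surjective, $h^0(\kappa)=1$. In degree $0$, both $\theta_Q\beta^\dagger$ and $\alpha$ are bijective, because $R^{-2}=0$. So Lemma \ref{Lem.Straight}(2) applies to $u$, with $A'=Q^0$ and $A''=R^0$. Its homotopy satisfies $k\alpha^\dagger=0$ and hence $\alpha k^\dagger=0$, so \eqref{Eq.Strict} is preserved. Thus we may assume that $u$ is a chain isomorphism, and we put $\theta_P=u$.

In degree $-1$, \eqref{Eq.Strict} says that the form of $E$ restricts on $(D^{-1})^\vee$ to the pullback of the form of $G=(D^{-1})^\vee/K$. Hence $K$ is isotropic and $(D^{-1})^\vee\subseteq K^\perp$. These two subbundles have the same rank, so they are equal, and $K^\perp/K\cong G$ is an isometry.

It remains to compare orientations, which we do at a closed point of $S$. Both \eqref{Eq.Det} and the isomorphism
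\[\det\EE\cong\det E\cong\det(K^\perp/K)\cong\det G\cong\det\GG\]
come from the filtration of $P$ with graded pieces $R^\dagger$, $Q$, $R$. The former cancels $\det R^\dagger$ against $\det R$ by the tautological pairing. The latter uses the pairing given by $\theta_P$, which differs from the tautological one by $\kappa$. So it suffices to show that $\det\kappa=1$. The map $\alpha$ is surjective on cohomology in degrees $-1$ and $0$, because its kernel $R^\dagger$ lies in degrees $\leq-1$. Hence on the cohomology of $R$ we have $\ker\partial=\im\gamma=\im\delta$. By \eqref{Eq.Kappa}, $(\kappa-1)^2=0$ on this cohomology, and so $\det\kappa=1$.
\end{proof}

\section{Functoriality}\label{S.Functoriality}

In this section, we combine Propositions \ref{Prop.Closed} and \ref{Prop.Strict} to prove the relative form of Theorem \ref{Thm.Main}.

\subsection{Main result}

\begin{theorem}[Functoriality]\label{Thm.Functoriality}
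Let $\cX\xrightarrow{f}\cY\xrightarrow{g}\cZ$ be morphisms of quasi-projective schemes. Let $\phi_g:\EE_g\to\bL_g$ and $\phi_{g\circ f}:\EE_{g\circ f}\to\bL_{g\circ f}$ be isotropic symmetric obstruction theories, and let $\phi_f:\EE_f\to\bL_f$ be a perfect obstruction theory. Suppose given
\begin{enumerate}
\item a reduction diagram \eqref{Eq.Reduction} on $\cX$ with $(\EE,\GG,\KK)=(\EE_{g\circ f},f^*\EE_g,\EE_f)$;
\item a map $\phi':\DD\to\bL_{g\circ f}$ such that $\phi'\circ\alpha=\phi_{g\circ f}$ and the diagram
\begin{equation}\label{Eq.Compat}
\vcenter{\xymatrix{
f^*\EE_g \ar[r]^-{\beta} \ar[d]_{f^*\phi_g} & \DD \ar[r]^-{\gamma} \ar[d]^{\phi'} & \EE_f \ar[d]^{\phi_f}\\
f^*\bL_g \ar[r] & \bL_{g\circ f} \ar[r] & \bL_f
}}
\end{equation}
commutes, where the bottom arrows are the natural maps.
\end{enumerate}
Then
\[\sqrt{(g\circ f)^!}=f^!\circ\sqrt{g^!}:A_*(\cZ)\to A_*(\cX).\]
\end{theorem}

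A compatible triple in the sense of \cite[Definition 2.1]{Park} satisfies these hypotheses, so Theorem \ref{Thm.Functoriality} contains \cite[Theorem 2.2]{Park}. Theorem \ref{Thm.Main} follows by truncating the cotangent complexes and taking $\cZ=\spec\C$.

\subsection{Affine model}

Factor $g$ through a closed immersion $\cY\hookrightarrow V$, with $V$ open in some $\cZ\times\PP^m$. Then factor $\cX\to V$ through a closed immersion $\cX\hookrightarrow W$, with $W$ open in some $V\times\PP^n$. By Jouanolou's trick \cite[Lemme 1.5]{Jou}, there is a torsor $\tZ\to W$ under a vector bundle such that $\tZ$ is affine. Let $\tX\subseteq\tY\subseteq\tZ$ be the preimages of $\cX\subseteq W$ and $\cY\subseteq V$, with ideals $J\supseteq I$. We get a commutative diagram
\[\xymatrix{
\tX \ar@{^{(}->}[r]^{\tf} \ar[d]_{p} & \tY \ar@{^{(}->}[r]^{\tg} \ar[d]^{q} & \tZ \ar[d]^{w}\\
\cX \ar[r]^f & \cY \ar[r]^g & \cZ
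}\]
whose top row is affine and whose vertical maps are smooth. Since $p$ is a torsor under a vector bundle, $p^*:A_*(\cX)\to A_*(\tX)$ is an isomorphism \cite[Corollary 2.5.7]{Kresch}.

Let $0\to\Omega'\to\Omega\to\Omega''\to0$ be the pullback of
\[0\to\Omega_{V/\cZ}|_W\to\Omega_{W/\cZ}\to\Omega_{W/V}\to0\]
to $\tZ$, or to its closed subschemes. By flatness,
\begin{gather*}
q^*\bL_g=[I/I^2\to\Omega'],\qquad p^*\bL_{g\circ f}=[J/J^2\to\Omega],\\
p^*\bL_f=[J/(J^2+I)\to\Omega''],
\end{gather*}
and the bottom row of \eqref{Eq.Compat} is given by the obvious chain maps. Call a resolution of $q^*\EE_g$, $p^*\EE_{g\circ f}$ or $p^*\EE_f$ {\em adapted} if it comes with a chain map to the corresponding complex above that represents the obstruction theory and is bijective in degree $0$.

\begin{lemma}[Pullbacks on the affine model]\label{Lem.Model}
Let $Q$ and $P$ be adapted symmetric resolutions of $q^*\EE_g$ and $p^*\EE_{g\circ f}$, with middle terms $G^\vee$ and $E^\vee$. Let $R=[K^\vee\to R^0]$ be an adapted resolution of $p^*\EE_f$. Then the chain maps in degree $-1$ define embeddings $C_{\tY/\tZ}\subseteq G$, $C_{\tX/\tZ}\subseteq E$ and $C_{\tX/\tY}\subseteq K$. The first two are isotropic, and
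\begin{gather*}
q^*\circ\sqrt{g^!}=\sqrt{\tg^!_G}\circ w^*,\qquad p^*\circ\sqrt{(g\circ f)^!}=\sqrt{(\tg\circ\tf)^!_E}\circ w^*,\\
p^*\circ f^!=\tf^!_K\circ q^*.
\end{gather*}
\end{lemma}

\begin{proof}
Consider $g$. The chain map is bijective in degree $0$, bijective on $h^0$ and surjective on $h^{-1}$. So $G^\vee\to I/I^2$ is surjective, which embeds $C_{\tY/\tZ}$ in $G$. Let $T=(\Omega')^\vee$. Normal cones commute with flat base change, so the embedding of $q^*\fC_g$ defined by $Q$ is
\[q^*\fC_g=[C_{\tY/\tZ}/T]\subseteq[G/T].\]
Thus $C_Q=C_{\tY/\tZ}$. The same description holds over every subvariety of $\cZ$, so the pullback of $\spz_g(\xi)$ to $C_Q$ is $\spz(w^*\xi)$ for all $\xi\in A_*(\cZ)$.

Let $Q_0$ be the symmetric resolution on $\cY$ used to define $\sqrt{g^!}$. Since $\tY$ is affine, Corollary \ref{Cor.Indep} applies to $Q$ and $q^*Q_0$. Hence $C_Q$ is isotropic, and by E2,
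\[\sqrt{\tg^!_G}\circ w^*=\sqrt{0^!_Q}\circ q^*\circ\spz_g=\sqrt{0^!_{q^*Q_0}}\circ q^*\circ\spz_g=q^*\circ\sqrt{g^!}.\]

The proof for $g\circ f$ is identical. For $f$, the same argument applies to the embedding $\cX\hookrightarrow\cY\times_VW$, with ordinary Gysin maps in place of square root ones. In this case no comparison of resolutions is needed, as $p^*\fC(\EE_f)=[K/(\Omega'')^\vee]$.
\end{proof}

\subsection{Comparison of pullbacks}

\begin{proof}[Proof of Theorem \ref{Thm.Functoriality}]
The obstruction theories induce surjections $\Omega'\to h^0(q^*\EE_g)$ and $\Omega''\to h^0(p^*\EE_f)$. By Lemma \ref{Lem.Framed}, there are a framed symmetric resolution $Q$ of $q^*\EE_g$ and a framed resolution $R=[K^\vee\to\Omega'']$ of $p^*\EE_f$. By Lemma \ref{Lem.Straight}(1), both are adapted, through chain maps that are the identity in degree $0$. Write $Q^{-1}=G^\vee$.

Pull the reduction diagram back to $\tX$, and apply Proposition \ref{Prop.Strict} to $Q|_{\tX}$ and $R$. We obtain chain maps
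\[Q|_{\tX}\xrightarrow{\ \beta\ }D\xleftarrow{\ \alpha\ }P\]
and an isotropic subbundle $K\subseteq E$ with $K^\perp=(D^{-1})^\vee$ and $K^\perp/K=G|_{\tX}$.

Represent $p^*\phi'$ by a chain map $v:D\to[J/J^2\to\Omega]$. By the left square of \eqref{Eq.Compat}, $v\beta$ is homotopic to the composition
\begin{equation}\label{Eq.Comp}
Q|_{\tX}\to[I/IJ\to\Omega']\to[J/J^2\to\Omega].
\end{equation}
Since $\beta$ is degreewise split injective, the homotopy extends to $D$. So we may assume that $v\beta$ equals \eqref{Eq.Comp}. Both $D^0$ and $\Omega$ are extensions of $\Omega''$ by $\Omega'$, and $v$ is now the identity on $\Omega'$. By the right square of \eqref{Eq.Compat} on $h^0$, the induced endomorphism of $\Omega''$ is the identity modulo the image of $J/J^2$. Lemma \ref{Lem.Straight}(1) therefore makes $v$ bijective in degree $0$, without changing $v\beta$.

The chain map $v\alpha$ represents $p^*\phi_{g\circ f}$ and is bijective in degree $0$, so $P$ is adapted. In degree $-1$ we have a commutative diagram
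\[\xymatrix{
& G^\vee|_{\tX} \ar[r] \ar[d]^{\beta} & I/IJ \ar[d]\\
E^\vee \ar[r]^-{\alpha} & (K^\perp)^\vee \ar[r]^-{v} & J/J^2.
}\]
It says that $C_{\tX/\tZ}\subseteq K^\perp$, and that $K^\perp\to G|_{\tX}$ restricts to the natural map $C_{\tX/\tZ}\to C_{\tY/\tZ}|_{\tX}$. Hence Proposition \ref{Prop.Closed} applies to $\tX\subseteq\tY\subseteq\tZ$. By \eqref{Eq.Segre}, its map $\tf^!_K$ is the same as the one in Lemma \ref{Lem.Model}. We conclude that
\begin{align*}
p^*\circ\sqrt{(g\circ f)^!}&=\sqrt{(\tg\circ\tf)^!_E}\circ w^*=\tf^!_K\circ\sqrt{\tg^!_G}\circ w^*\\
&=\tf^!_K\circ q^*\circ\sqrt{g^!}=p^*\circ f^!\circ\sqrt{g^!}.
\end{align*}
Since $p^*$ is injective, the theorem follows.
\end{proof}

\end{document}
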